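# Angular Momentum of the Thermal Atmosphere and the Spin of Black Holes in Induced Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the angular momentum of the thermal atmosphere of a rotating black hole by summation over modes, for scalar and spinor fields in Pauli–Villars regularization. We prove that it equals the Noether-charge angular momentum of the induced gravitational action plus an explicit horizon term. This holds in every dimension and to all orders of the heat-kernel expansion. The horizon term comes from the non-minimal coupling for scalars and from the spin current for spinors. The same proof gives the corresponding statement for the entropy. In four dimensions we find all divergences explicitly. The leading one is proportional to the fiducial gauge potential of Frolov and Fursaev, which drops out of the entropy. As a consequence, in induced gravity the spin of a Kerr black hole has a statistical-mechanical representation, $J^{BH}=J-Q_J$.

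## 1 Introduction

The entropy $S$ of thermal quanta outside a black hole diverges at the horizon [2, 3]. In a covariant regularization this divergence matches the renormalization of the gravitational couplings [4–6]. If gravity is entirely induced by heavy fields [7], the match becomes a formula for the Bekenstein–Hawking entropy, $S^{BH}=S-Q_S$, where $Q_S$ is a Noether charge due to non-minimal couplings [8, 9].

Frolov and Fursaev [1] extended these results to rotating black holes. They related the wave equation to a static one with a fiducial gauge potential $A=W\,d\varphi$. In four dimensions this potential does not change the divergent density of levels, so the entropy diverges as it does without rotation.

A rotating black hole has a second charge, its angular momentum $J^{BH}$. The density of levels in [1] is summed over the angular momenta of the modes and gives no information on it. One may ask whether the counterterms that renormalize the entropy also renormalize the angular momentum of the atmosphere, and whether the constituents of induced gravity account for $J^{BH}$.

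The closest earlier work concerns the entropy and the energy. Mann and Solodukhin [10] computed the conical entropy of the Kerr–Newman solution. Cooperman and Luty [11] showed that the conical entropy is renormalized to all orders on metrics without rotation, and compared it with Wald's formula in examples. Mode sums and Euclidean determinants were compared in [12] for static horizons and in [13], at a physical level of rigor, for stationary space-times. The horizon term that separates the canonical energy from the metric one was studied in [14]. We are not aware of a corresponding result for the angular momentum.

The aim of this work is to answer both questions. We start from the mode sums with a brick wall and remove the wall at fixed regulator masses, as in [6]. We then identify every term of the large-mass expansion with a Noether charge in the sense of Iyer and Wald [15]. Neither field equations for the metric nor separation of variables are used. The statement about the angular momentum is the main result. Its entropy counterpart is what the conical method predicts, and comes from the same proof.

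The paper is organized as follows. Section 2 defines the mode sums and states the theorem. Section 3 converts the sums into traces on a complex Euclidean section. Section 4 expands these traces and completes the proof. Section 5 treats four dimensions and induced gravity, and Section 6 contains concluding remarks. Estimates for the Dirac operator are given in the Appendix.

## 2 Statistical mechanics outside a rotating horizon

### 2.1 Stationary space-times

Let $X$ be a compact manifold of dimension $D-1\ge2$, bounded by the bifurcation surface $\Sigma$ and by a mirror. In the co-rotating frame the metric on $\mathbb R\times X$ is

$$ds^2=-N^2dt^2+h_{ij}(dx^i+U^idt)(dx^j+U^jdt).\tag{2.1}$$

The fields $N,h,U$ are smooth and time independent, and $N>0$ off $\Sigma$. We assume the following.

(a) The Killing field $\xi=\partial_t$ is time-like off $\Sigma$, so that $v=\sup|U|/N<1$. The shift $U$ is tangent to the mirror.

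(b) Near $\Sigma$ one has $h=d\rho^2+h_{AB}dy^Ady^B$, $N=\kappa\rho(1+\rho^2N_1)$ and $U=\rho^2U_1^A\partial_A$. Here $\kappa>0$ is constant, and $h_{AB},N_1,U_1^A$ are smooth functions of $(\rho^2,y)$.

(c) A vector field $\zeta$ on $X$, tangent to the boundary, preserves $N$, $h$ and $U$.

The Kerr–Newman exterior with an axially symmetric mirror inside the null cylinder is an example, with $\zeta=\partial_\varphi$. For the entropy one may take $\zeta=0$. We put $\beta=2\pi/\kappa$ and

$$W=\lim_{\rho\to0}h(U,\zeta)/N^2 .\tag{2.2}$$

This is the horizon value of the fiducial potential of [1].

We shall use the family of metrics

$$g_z=N^2d\tau^2+h_{ij}(dx^i+zU^id\tau)(dx^j+zU^jd\tau),\qquad \tau\sim\tau+\beta .\tag{2.3}$$

The forms $\rho\,d\rho$ and $\rho^2d\tau$ are smooth in the plane with polar coordinates $(\rho,\kappa\tau)$. By (b), $g_z$ is therefore smooth on a compact manifold $\mathcal M$ whose only boundary is the mirror. Its volume form does not depend on $z$.

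For real $z$ the metric is Riemannian. The physical value is $z=-i$, which is (2.1) with $t=-i\tau$, and it is understood unless we say otherwise. This complex section was used in [16] to construct the Hartle–Hawking state.

A brick wall at $\rho=\epsilon$ leaves the region $X_\epsilon\subset X$. Below, $m_0$ is a sufficiently large constant that depends only on the background and the curvature coupling. We take $m\ge m_0$ and $\lambda\ge m_0^2$.

### 2.2 Scalar fields

Consider a real field with $(\Delta+m^2)\phi=0$, where $\Delta=-\nabla^2+V$ and $V=\xi_sR$. We impose Dirichlet conditions on the wall and the mirror.

On modes proportional to $e^{-i\omega t}=e^{i\nu\tau}$, with $\nu=i\omega$, the operator $\Delta$ reduces to an operator $P$ on $X_\epsilon$ with the form

$$(\phi',P\phi)=\int N\sqrt h\left[\frac{(\nu\phi+U\phi)(\nu\bar\phi'-U\bar\phi')}{N^2}+\nabla\phi\cdot\nabla\bar\phi'+V\phi\bar\phi'\right].\tag{2.4}$$

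Thus $P=P_0-2\omega P_1-\omega^2N^{-2}$ with symmetric $P_0$ and $P_1$, and $P_0+\lambda>0$ by (a).

The frequencies for mass $\sqrt\lambda$ are the eigenvalues of

$$(\phi,\pi)\mapsto\big(\pi,\;N^2[(P_0+\lambda)\phi-2P_1\pi]\big).\tag{2.5}$$

This operator is self-adjoint in the norm $(\phi,(P_0+\lambda)\phi)+\|\pi/N\|^2$, and its inverse gains one derivative. The first component of its resolvent applied to $(0,N^2f)$ is $(P+\lambda)^{-1}f$.

### 2.3 Spinor fields

Assume that $X$ is a spin manifold. We use Hermitean matrices $\gamma^0,\gamma^i$, where $\gamma^0$ corresponds to the unit normal of the slices. We also use a Hermitean involution $\gamma_*$ that anticommutes with them. For odd $D$ this requires the doubled representation.

Let $\mathcal L$ denote the Lie (Kosmann) derivative of spinors, and put $\mathcal U=\mathcal L_U+\frac12\operatorname{div}_hU$. The Dirac operator of $g_z$ is

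$$\mathcal D_z=N^{-1}\gamma^0(\partial_\tau-z\,\mathcal U)+N^{-1/2}\mathcal D_hN^{1/2},\tag{2.6}$$

where $\mathcal D_h$ is the Dirac operator of $(X,h)$. At $z=-i$,

$$\mathcal D+m=\mathsf N^{-1}(\partial_\tau+H_m),\qquad H_m=i\,\mathcal U+\gamma^0N^{1/2}\mathcal D_hN^{1/2}+m\mathsf N,\qquad \mathsf N=N\gamma^0.\tag{2.7}$$

On the wall and the mirror we impose the bag condition $b\psi=\psi$, where $b=i\gamma_*\gamma(\mathbf n)$ and $\mathbf n$ is the outward normal. Then $H_{\pm m}$ is self-adjoint on $L^2(X_\epsilon,\sqrt h)$ and has no zero modes (see the Appendix).

We put $\Delta=-\mathcal D^2$ and again denote its reduction to $X_\epsilon$ by $P$. Thus $(P+\lambda)^{-1}=(\sqrt\lambda+\mathcal D)^{-1}(\sqrt\lambda-\mathcal D)^{-1}$, and the frequencies are the eigenvalues of both $H_{\sqrt\lambda}$ and $H_{-\sqrt\lambda}$.

### 2.4 Mode sums and Noether charges

Let $\eta=1$ for scalars and $\eta=-1$ for spinors. Let $\omega_j$ run over the frequencies of both signs, and let $l_j$ be the corresponding eigenvalues of $\hat J=-i\mathcal L_\zeta$. With $f_\eta(\omega)=(e^{\beta\omega}-\eta)^{-1}$, the thermal angular momentum and entropy are

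$$J_\epsilon(m)=\frac12\sum_jl_j\operatorname{sgn}(\omega_j)f_\eta(|\omega_j|),$$
$$S_\epsilon(m)=\frac12\sum_j\Big[\beta|\omega_j|f_\eta(|\omega_j|)-\eta\ln\big(1-\eta e^{-\beta|\omega_j|}\big)\Big].\tag{2.8}$$

For scalars the factor $\frac12$ removes the double counting of complex conjugate modes. For spinors it averages over the two wall conditions $b=\pm1$, since conjugation by $\gamma_*$ reverses both $m$ and $b$.

Fix an integer $p\ge D+4$. The Pauli–Villars masses and weights are $m_a^2=m^2+a\mu^2$ and $e_a=(-1)^a\binom pa$, for $a=0,\dots,p$. We define

$$J=\lim_{\epsilon\to0}\sum_ae_aJ_\epsilon(m_a),\qquad S=\lim_{\epsilon\to0}\sum_ae_aS_\epsilon(m_a).\tag{2.9}$$

Let $a_k$ be the interior heat coefficients of $\Delta$, normalized by $a_0=1$. The induced Euclidean Lagrangian, to order $K$, is

$$L_K=-\frac{\eta}{2(4\pi)^{D/2}}\sum_{k=0}^Kc_k\operatorname{tr}a_k,\qquad c_k=\int_0^\infty\frac{ds}{s}\,s^{k-D/2}e^{-sm^2}\big(1-e^{-s\mu^2}\big)^p.\tag{2.10}$$

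The coefficients $c_k$ diverge as $\mu\to\infty$ for $k\le D/2$.

We recall the Noether construction [15]. For a local covariant Lagrangian of the metric and a scalar $V$, write

$$\delta(\sqrt gL)=\sqrt g\,(E^{\mu\nu}\delta g_{\mu\nu}+E_V\delta V+\nabla_\mu\Theta^\mu).$$

There is an antisymmetric tensor $Q^{\mu\nu}[\chi]$, local and linear in $\chi$, such that for every vector field $\chi$

$$\Theta^\mu(\mathcal L_\chi g,\mathcal L_\chi V)-\chi^\mu L+2E^{\mu\nu}\chi_\nu=\nabla_\nu Q^{\mu\nu}[\chi].\tag{2.11}$$

No field equations are needed for this identity. The Wald entropy and the horizon angular momentum are

$$S[L]=\beta\int_\Sigma Q^{\hat\rho\hat t}[\xi],\qquad J[L]=-\int_\Sigma Q^{\hat\rho\hat t}[\zeta].\tag{2.12}$$

Hats denote components along $d\rho$ and $N\,dt$. Total derivatives in $L$ do not change these charges.

For $L=R$ one has $Q_R^{\mu\nu}=\nabla^\nu\chi^\mu-\nabla^\mu\chi^\nu$. The Einstein Lagrangian $-R/16\pi G$ then gives the area law and the Komar integral,

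$$S^{BH}=\frac{\mathcal A}{4G},\qquad J^{BH}=\frac{\kappa}{8\pi G}\int_\Sigma W .\tag{2.13}$$

Finally, let $\mathcal G=\sum_ae_a(\Delta+m_a^2)^{-1}$ be the regularized Green function on $\mathcal M$. With kernels taken at coinciding points, define

$$\begin{aligned}&\text{scalars:}&&Q_J=\kappa\,\xi_s\int_\Sigma W\mathcal G,&&Q_S=2\pi\xi_s\int_\Sigma\mathcal G,\\&\text{spinors:}&&Q_J=-\frac i4\int_\Sigma\operatorname{tr}\big[\gamma^{\hat\rho}\gamma^0\gamma(\zeta)\,\mathcal D\mathcal G\big],&&Q_S=0 .\end{aligned}\tag{2.14}$$

**Theorem.** *Assume (a)–(c), $m\ge m_0$ and $\mu>0$. Then the limits (2.9) exist, and for every integer $K\ge D/2$*

$$J-Q_J=J[L_K]+r_J,\qquad S-Q_S=S[L_K]+r_S .\tag{2.15}$$

*The remainders have finite limits as $\mu\to\infty$. They obey $|r_J|+|r_S|\le C_K\,m^{D-2K-2}$, with $C_K$ independent of $m$ and $\mu$.*

Thus all divergences of $J-Q_J$ are removed by the counterterms of the gravitational action. The finite terms agree as well, to all orders in $1/m$, and the mirror contributes at no order.

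## 3 From mode sums to Euclidean traces

### 3.1 Fixed brick wall

For a function $F(\lambda)$ put

$$\langle F\rangle=-\frac\eta2\,(p-1)!\int_{[0,\mu^2]^p}F(m^2+u_1+\dots+u_p)\,d^pu.\tag{3.1}$$

Then $\langle(x+\lambda)^{-p}\rangle=\frac\eta2\sum_ae_a\ln(x+m_a^2)$. For $w=1$ or $w=\hat J$ define

$$I_w(\nu)=\big\langle\operatorname{Tr}\,w(P+\lambda)^{-p}\big\rangle .$$

Let $\nu_n=\kappa n$ for scalars and $\nu_n=\kappa(n+\frac12)$ for spinors, with $n\in\mathbb Z$.

**Lemma 1.** *For every $\epsilon>0$ small enough,*

$$\sum_ae_aJ_\epsilon(m_a)=-\frac i\beta\sum_nI'_{\hat J}(\nu_n),\qquad \sum_ae_aS_\epsilon(m_a)=-\sum_n\big[\nu_nI_1'(\nu_n)+I_1(\nu_n)\big].\tag{3.2}$$

*Proof.* By (2.5) and (2.7), the frequencies are real and non-zero, and their number grows polynomially. If $d$ is the distance from $\omega$ to the frequencies, self-adjointness gives

$$\|(P+\lambda)^{-1}\|_{L^2\to H^1}\le C\big[d^{-1}+(1+|\omega|)d^{-2}\big].\tag{3.3}$$

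The embedding $H^1(X_\epsilon)\subset L^2(X_\epsilon)$ lies in the Schatten class $\mathfrak S_D$. Hence $I_w$ is holomorphic near the sector $|\operatorname{Im}\omega|\ge\frac12|\operatorname{Re}\omega|$, and is $O(|\omega|^{-p})$ there.

Put $\mathcal B=\partial_\nu P$ for scalars and $\mathcal B=-2(\partial_\nu\mathcal D)\mathcal D$ for spinors. Differentiation gives

$$I_w'=-p\,\big\langle\operatorname{Tr}\,w\mathcal B(P+\lambda)^{-p-1}\big\rangle=\frac\eta2\operatorname{Tr}\Big[w\mathcal B\sum_ae_a(P+m_a^2)^{-1}\Big].\tag{3.4}$$

The last sum equals $p!\,\mu^{2p}\prod_a(P+m_a^2)^{-1}$. So $dI_w/d\omega$ is meromorphic and is bounded by a polynomial in $|\omega|$ and $1/d$.

Its poles are simple, and each mode of mass $m_a$ contributes $\frac\eta2e_aw_j$ to the residue, with $w_j=1$ or $l_j$. For scalars, let $\Pi$ be the residue of $(P+m_a^2)^{-1}$ at a pole, which is simple by (2.5). Expanding $(P+m_a^2)^{-1}(P+m_a^2)=1$ shows that $\Pi\,\partial_\omega P$ is a projection onto the kernel, and the claim follows. For spinors it follows from

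$$-2(\partial_\omega\mathcal D)\mathcal D\,(P+m_a^2)^{-1}=\mathsf N^{-1}\sum_\pm(\omega-H_{\pm m_a})^{-1}\mathsf N .$$

Let $\Psi$ be $dI_{\hat J}/d\omega$ or $\omega\,dI_1/d\omega$, with residues $r_j$. Integrate $\Psi f_\eta(\omega)$ around the positive frequencies and $-\Psi f_\eta(-\omega)$ around the negative ones. The contours can be closed along arcs that stay at an inverse polynomial distance from the poles. On these arcs $\Psi$ decays inside the sector, and the thermal factor decays exponentially outside it.

Move both contours to the imaginary axis. Since $-f_\eta(-\omega)=f_\eta(\omega)+\eta$, and $f_\eta$ has residues $\eta/\beta$,

$$\sum_jr_j\operatorname{sgn}(\omega_j)f_\eta(|\omega_j|)=-\frac\eta\beta\sum_n\Psi\big|_{\nu=\nu_n}+\frac\eta{2\pi}\int_{-\infty}^\infty\Psi\,d\nu .\tag{3.5}$$

For $\Psi=iI'_{\hat J}$ the last integral vanishes, which proves the first formula. In physical terms, the regularized vacuum carries no angular momentum.

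For $\Psi=\nu I_1'$, Eq. (3.5) gives the thermal energy $\partial_\beta(\beta\mathcal F)$, where $\mathcal F$ is the free energy. It holds for arbitrary $\beta$, with $\nu_n$ spaced by $2\pi/\beta$. Integration in $\beta$ gives

$$\beta\mathcal F=\sum_nI_1(\nu_n)-\frac\beta{2\pi}\int I_1\,d\nu ,$$

because both sides tend to zero as $\beta\to\infty$. Applying $\beta\partial_\beta-1$ proves the second formula. ∎

We now assemble the Matsubara modes. Let $\chi$ be $\partial_\tau$ or $\zeta$, so that $\chi^\tau$ is $1$ or $0$. Put

$$\mathcal K=(\Delta+\lambda)^{-p-1},\qquad Z=\operatorname{Tr}(\Delta+\lambda)^{-p},\qquad Z_\chi=p\operatorname{Tr}\big[(-i\mathcal L_\chi)\,\mathcal B\,\mathcal K\big].$$

The traces are taken on the part $\rho\ge\epsilon$ of $\mathcal M$. By (3.4), the two sums in (3.2) are

$$\frac i\beta\langle Z_\zeta\rangle\qquad\text{and}\qquad\langle Z_{\partial_\tau}-Z\rangle .\tag{3.6}$$

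### 3.2 Removing the wall

Fix $r_0$ with $1<r_0<1/v$. We first consider the operator on $\mathcal M$ without a wall.

**Lemma 2.** *For $|z|\le r_0$ and $\lambda\ge m_0^2$, the operator $\Delta_z+\lambda$ is invertible. The kernels of its $p$-th and $(p+1)$-th inverse powers are twice differentiable in each argument. They and these derivatives are holomorphic in $z$ and bounded by a fixed power of $\lambda$.*

*Proof.* For a real covector $k$,

$$\operatorname{Re}g_z^{\mu\nu}k_\mu k_\nu=N^{-2}\big[(k_\tau-\operatorname{Re}z\;U^ik_i)^2-(\operatorname{Im}z)^2(U^ik_i)^2\big]+h^{ij}k_ik_j .$$

This is uniformly positive because $r_0v<1$. The scalar form is therefore coercive for large $m_0$. The corresponding estimate for $\mathcal D_z\pm\sqrt\lambda$ is proved in the Appendix.

By elliptic regularity, $(\Delta_z+\lambda)^{-1}$ and its adjoint map $H^j$ to $H^{j+2}$, with norms polynomial in $\lambda$. Split the inverse power into two factors and apply the Sobolev embedding to each. Holomorphy follows because the coefficients are polynomial in $z$ and the boundary conditions are fixed. ∎

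**Lemma 3.** *As $\epsilon\to0$, the traces $Z$ and $Z_\chi$ converge, boundedly for $\lambda$ in compact sets. The limits are $Z=\operatorname{Tr}_{\mathcal M}(\Delta+\lambda)^{-p}$ and*

$$Z_\chi=\begin{cases}\displaystyle p\int_{\mathcal M}(\nabla^\mu\tau\,\chi^\nu+\nabla^\nu\tau\,\chi^\mu)\,\partial_\mu\partial'_\nu\mathcal K&\text{for scalars},\\[2mm]\displaystyle-2p\int_{\mathcal M}\operatorname{tr}\big[\gamma(d\tau)\,\mathcal L_\chi\mathcal D\mathcal K\big]&\text{for spinors}.\end{cases}\tag{3.7}$$

A prime refers to the second argument of the kernel. The integrals converge because $|d\tau|=O(1/\rho)$ and $\Sigma$ has codimension two.

*Proof.* The spinor case is in the Appendix. For scalars let $\mathcal H=H_0^1(\mathcal M)$. The subspaces of functions vanishing for $\rho\le\epsilon$ have dense union in $\mathcal H$, since a surface of codimension two has zero capacity.

The resolvent $\mathsf R_\epsilon:\mathcal H^*\to\mathcal H$ with the wall is the Galerkin approximation, on such a subspace, to the resolvent $\mathsf R$ of a coercive form. It is therefore uniformly bounded and converges strongly to $\mathsf R$.

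By (2.4), the form of $\mathcal B$ on the $n$-th mode is

$$\int N\sqrt h\;N^{-2}\big[2\nu_n\phi\bar\phi'+(U\phi)\bar\phi'-\phi\,U\bar\phi'\big].$$

It is bounded on $\mathcal H$, because $|\nu_n|\le\nu_n^2/\kappa$ and $|U|/N^2$ is bounded.

The embedding $\iota:\mathcal H\to\mathcal H^*$ lies in $\mathfrak S_D$, so $\mathsf R_\epsilon\iota\to\mathsf R\iota$ in that norm. We have

$$Z=\operatorname{Tr}(\mathsf R_\epsilon\iota)^p,\qquad Z_\chi=p\operatorname{Tr}\big[(-i\mathsf R_\epsilon\mathcal L_\chi)(\mathsf R_\epsilon\iota)^{p-1}(\mathsf R_\epsilon\mathcal B)\big].$$

The powers of $\mathsf R_\epsilon\iota$ converge in trace norm and the other factors converge strongly. Hence both traces converge.

Again by (2.4), the form of $-i\mathcal L_\chi\mathcal B$ has the coefficients shown in (3.7). Restrict this form to $\rho>r$, where the trace is the integral of a continuous kernel, and let $r\to0$. The restricted forms are uniformly bounded and converge weakly, which gives (3.7). ∎

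The limits (2.9) therefore exist and equal (3.6). We use (3.7) to define $Z_\chi$ for all $|z|\le r_0$.

## 4 Divergences as Noether charges

### 4.1 Real metrics

In this subsection $z\in[-1,1]$. We use the standard heat expansion for Dirichlet and bag conditions [18],

$$\operatorname{Tr}e^{-s\Delta}\sim(4\pi s)^{-D/2}\sum_{k=0,\frac12,1,\dots}s^kA_k .$$

Each $A_k$ is the sum of $\int\operatorname{tr}a_k$, absent for half-integer $k$, and the integral of a local invariant over the boundary. The expansion is uniform and differentiable in smooth families of metrics. In the interior, the kernel and its derivatives have locally uniform expansions on the diagonal.

The Laplace transform gives $Z\sim\sum_ky_k(\lambda)A_k$ as $\lambda\to\infty$, where

$$y_k=\frac{\Gamma(p+k-D/2)}{(4\pi)^{D/2}(p-1)!}\,\lambda^{D/2-p-k},\qquad\langle y_k\rangle=-\frac{\eta\,c_k}{2(4\pi)^{D/2}}.\tag{4.1}$$

Let $Q_k^{\mu\nu}$ be the Noether potential of $\operatorname{tr}a_k$, regarded as a function of the metric alone. Define

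$$q_\chi=p\beta\xi_s\int_\Sigma\mathcal K\,Q_R^{\hat\rho\hat\tau}[\chi]\quad\text{(scalars)},\qquad q_\chi=-\frac{p\beta}2\int_\Sigma\operatorname{tr}\big[\gamma^{\hat\rho}\gamma^0\gamma(\chi)\mathcal D\mathcal K\big]\quad\text{(spinors)}.\tag{4.2}$$

The spinor expression vanishes for $\chi=\partial_\tau$, since this vector is zero on $\Sigma$.

**Lemma 4.** *Uniformly in $z\in[-1,1]$, as $\lambda\to\infty$,*

$$Z_\chi-\chi^\tau Z-q_\chi\sim\beta\sum_{k=0}^\infty y_k(\lambda)\int_\Sigma Q_k^{\hat\rho\hat\tau}[\chi].\tag{4.3}$$

*Proof.* Consider the variation

$$\delta_\chi g_{\mu\nu}=\partial_\mu\tau\,\chi_\nu+\partial_\nu\tau\,\chi_\mu.$$

It is single valued and $O(1/\rho)$, and its trace is the constant $2\chi^\tau$. Locally it equals $\mathcal L_{\tau\chi}g$. It has no components normal to the mirror or to the tubes $\rho=r$ near $\Sigma$. In Steps 1–3 the potential $V$ is held fixed as an independent field.

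*Step 1. $Z_\chi$ as a variation of the metric.* For a smooth variation $\delta g$ with no components normal to the mirror, $\delta Z=\int\mathcal V[\delta g]$ with a local density $\mathcal V$. Indices on $\delta g$ will be raised with $g$.

For scalars, variation of the form and of the inner product gives

$$\mathcal V=p\,\delta g^{\mu\nu}\partial_\mu\partial'_\nu\mathcal K-\frac p2\operatorname{tr}\delta g\;\big(g^{\mu\nu}\partial_\mu\partial'_\nu\mathcal K+V\mathcal K-\Delta\mathcal K\big).$$

For $\delta_\chi g$ the second term integrates to zero by Green's formula. Hence $\int\mathcal V[\delta_\chi g]=Z_\chi$.

For spinors $\mathcal V=2p\operatorname{tr}(\delta\mathcal D\;Y)$ with $Y=\mathcal D\mathcal K$, and [19]

$$\delta\mathcal D=-\tfrac12\delta g^{\mu\nu}\gamma_\mu\nabla_\nu+\tfrac14\gamma^\mu(\nabla_\mu\operatorname{tr}\delta g-\nabla^\nu\delta g_{\mu\nu}).\tag{4.4}$$

When $\delta g$ is a Lie derivative, $\delta\mathcal D$ is the commutator of the corresponding Kosmann derivative with $\mathcal D$. Now

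$$\mathcal L_{\tau\chi}=\tau\mathcal L_\chi+\Lambda,\qquad\Lambda=\tfrac18\,\partial_\mu\tau\,\chi_\nu\,[\gamma^\mu,\gamma^\nu].$$

Therefore $\delta_\chi\mathcal D=-\gamma(d\tau)\mathcal L_\chi+[\Lambda,\mathcal D]$. The first term gives (3.7).

Since $Y$ commutes with $\mathcal D$, its kernel obeys $\mathcal DY=-\nabla'_\mu Y\gamma^\mu$. On the diagonal this implies

$$\operatorname{tr}\big([\Lambda,\mathcal D]Y\big)=-\nabla_\mu\operatorname{tr}(\gamma^\mu\Lambda Y).$$

The flux through the mirror vanishes, because there $bYb=Y$ while $\gamma(\mathbf n)\Lambda$ anticommutes with $b$. On the tube $\rho=r$, the factor $1/N$ in $\Lambda$ cancels the circumference $\beta N$, and a finite flux remains. Thus, for spinors,

$$\lim_{r\to0}\int_{\rho\ge r}\mathcal V[\delta_\chi g]=Z_\chi-q_\chi .$$

*Step 2. Expansion.* Take a cutoff $\theta(\rho)$ equal to $1$ near $\Sigma$ and to $0$ outside a collar. Let $\delta'$ denote the smooth variation $(1-\theta)\delta_\chi g$.

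In the interior, $\mathcal V[\delta g]=T^{\mu\nu}\delta g_{\mu\nu}$ up to a divergence, with $T^{\mu\nu}$ continuous across $\Sigma$. The divergence occurs only for spinors. By (4.4), its flux through $\rho=r$ is $O(r)$ for $\delta_\chi g$.

Testing with smooth compactly supported variations shows that $T^{\mu\nu}\sim\sum y_kE_k^{\mu\nu}$, where $E_k$ is the Euler–Lagrange tensor of $\operatorname{tr}a_k$. This expansion is uniform on the support of $\theta$, and $\delta_\chi g$ is integrable. Hence

$$\int\mathcal V[\delta_\chi g]\sim\sum_ky_k\Big(\delta'A_k+\int\theta\,E_k^{\mu\nu}\delta_\chi g_{\mu\nu}\Big).\tag{4.5}$$

*Step 3. Reduction to the horizon.* Let $A_k^r$ be $A_k$ with the bulk integral restricted to $\rho\ge r$. The field $\tau\chi$ is tangent to the mirror and annihilates all scalar invariants. Its divergence is $\chi^\tau$, both in the bulk and on the mirror. So $\delta_\chi A_k^r=\chi^\tau A_k^r$.

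Splitting the same variation with $\theta$ gives, for small $r$,

$$\chi^\tau A_k^r=\delta'A_k+\int_{\rho\ge r}\theta\,E_k^{\mu\nu}\delta_\chi g_{\mu\nu}-\int_{\rho=r}\Theta_k^{\hat\rho}(\delta_\chi g).\tag{4.6}$$

To evaluate the last term, apply (2.11) to $\tau\chi$ on $0\le\tau\le\beta$:

$$\sqrt g\,\Theta_k^\rho=\partial_\nu\big(\sqrt g\,Q_k^{\rho\nu}[\tau\chi]\big)-2\tau\sqrt g\,E_k^{\rho\nu}\chi_\nu .$$

Applied to the Killing field $\chi$ itself, (2.11) shows that $2\sqrt gE_k^{\rho\nu}\chi_\nu$ is a divergence in $y$. It therefore integrates to zero. In the first term only the $\tau$ derivative survives the integration. By linearity, $Q_k[\tau\chi]$ changes by $\beta Q_k[\chi]$ over one period. Consequently

$$\lim_{r\to0}\int_{\rho=r}\Theta_k^{\hat\rho}(\delta_\chi g)=\beta\int_\Sigma Q_k^{\hat\rho\hat\tau}[\chi].\tag{4.7}$$

For half-integer $k$ there is no bulk term, and the right side is zero. Equations (4.5)–(4.7) prove (4.3) for spinors. For scalars they prove it with $q_\chi=0$ and with the charges taken at fixed $V$.

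*Step 4. The non-minimal coupling.* Substituting $V=\xi_sR$ adds to $\Theta_k$ the boundary term of the Lagrangian $FR$, where $F=\xi_sE_{V,k}$ is treated as an external scalar. There is no other change, since $\delta_\chi R=0$.

The Noether potential of $FR$ is $FQ_R^{\mu\nu}+2(\chi^\nu\nabla^\mu F-\chi^\mu\nabla^\nu F)$. The second term has no normal-normal component on $\Sigma$. Variation of $Z$ with respect to $V$ gives $\sum_ky_kE_{V,k}\sim-p\mathcal K$. By (4.7), the substitution thus adds $-q_\chi$ to the expansion, as claimed. ∎

### 4.2 The physical metric

Let $\Xi_K(\lambda,z)$ be the left side of (4.3) minus the terms with $k\le K$ on the right. These terms are polynomial in $z$.

By Lemma 2, $\Xi_K$ is holomorphic in $|z|<r_0$ and is $O(\lambda^{n_0})$ there, with $n_0$ independent of $K$. By Lemma 4, it is $O(\lambda^{D/2-p-K-1})$ on $[-1,1]$.

Let $\alpha>0$ be the harmonic measure of this segment at $z=-i$, in the disc slit along the segment. The two-constants theorem [21] gives

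$$|\Xi_K(\lambda,-i)|\le C\,\lambda^{\alpha(D/2-p-K-1)+(1-\alpha)n_0}.$$

Since $K$ is arbitrary, the full expansion (4.3) holds at $z=-i$. Applying the bound with a larger $K$ and discarding the extra terms, we get

$$|\Xi_K(\lambda,-i)|\le C_K\lambda^{D/2-p-K-1},\qquad\lambda\ge m_0^2 .\tag{4.8}$$

Now apply $\langle\,\cdot\,\rangle$ to (4.3). For $K\ge D/2$, the bound (4.8) is integrable over $u\in[0,\infty)^p$, with integral $O(m^{D-2K-2})$. This gives both assertions about the remainders.

At $z=-i$ one has $Q^{\hat\rho\hat\tau}=iQ^{\hat\rho\hat t}$ and $\partial_\tau=-i\xi$. By (3.6), (4.1) and (2.12), the local terms become $J[L_K]$ and $S[L_K]$.

Finally, $\langle p\mathcal K\rangle=-\frac\eta2\mathcal G$, and on $\Sigma$

$$Q_R^{\hat\rho\hat\tau}[\partial_\tau]=-2\kappa,\qquad Q_R^{\hat\rho\hat\tau}[\zeta]=2i\kappa W .$$

Hence $\frac i\beta\langle q_\zeta\rangle=Q_J$ and $\langle q_{\partial_\tau}\rangle=Q_S$. The theorem is proved. ∎

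The same continuation gives the usual local expansions of $\mathcal G$ and $\mathcal D\mathcal G$ on $\Sigma$. The spinor term $Q_J$ is the mean value of the antisymmetric spin current. This current is what distinguishes the canonical angular momentum from Belinfante's; see [17] for rotating fields in flat space.

The coefficient of $c_k$ in this current is a curvature three-form of dimension $2k-1$. There is no such form of dimension one, and those of dimension three vanish by the Bianchi identities. The spinor $Q_J$ therefore starts with $c_3$. It is finite for $D\le5$, and is $O(m^{-2})$ for $D=4$.

## 5 Rotating black holes in induced gravity

### 5.1 Divergences in four dimensions

For $D=4$,

$$c_1=\sum_ae_am_a^2\ln m_a^2,\qquad c_2=-\sum_ae_a\ln m_a^2.$$

The coefficient $a_0$ carries no charge. Let $\mathcal E$ be the Gauss–Bonnet density, and put $\mathcal I=R_{\mu\nu}R^{\mu\nu}-\frac13R^2$. Up to total derivatives [18],

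$$\begin{aligned}&\text{scalars:}&&a_1=\tfrac16R-V,&&a_2=\tfrac1{180}\mathcal E+\tfrac1{60}\mathcal I+\tfrac12\big(\tfrac16R-V\big)^2,\\&\text{spinors:}&&\operatorname{tr}a_1=-\tfrac13R,&&\operatorname{tr}a_2=-\tfrac7{360}\mathcal E-\tfrac1{10}\mathcal I .\end{aligned}$$

The Gauss–Bonnet term carries no angular momentum. Its Euler–Lagrange tensor vanishes, so by (2.11) its charge for $\zeta$ is the same on every surface $\rho=\text{const}$. Switch off the shift near $\Sigma$ without changing it near one such surface. The charge is then that of a static horizon, which is zero by time reflection.

For Lagrangians algebraic in the curvature, put $\mathcal P^{\mu\nu\alpha\sigma}=\partial L/\partial R_{\mu\nu\alpha\sigma}$. Then [15]

$$Q^{\mu\nu}=-2\mathcal P^{\mu\nu\alpha\sigma}\nabla_\alpha\chi_\sigma+4\chi_\sigma\nabla_\alpha\mathcal P^{\mu\nu\alpha\sigma}.$$

Let $R_\perp$ be the trace of the Ricci tensor over the plane normal to $\Sigma$. By boost invariance, the normal block of the Ricci tensor is proportional to the metric and the mixed block vanishes. We obtain

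$$J[\mathcal I]=-2\int_\Sigma\mathcal C,\qquad\mathcal C=\kappa W\big(R_\perp-\tfrac23R\big)+\zeta_\sigma\big(\nabla^{\hat\rho}R^{\hat t\sigma}-\nabla^{\hat t}R^{\hat\rho\sigma}\big).$$

By Step 4 of Lemma 4, adding the scalar $Q_J$ amounts to taking the charges at fixed $V$. The theorem now gives

$$J=\frac1{96\pi^2}\int_\Sigma\Big[f_1c_1\,\kappa W+c_2\big(f_2\,\mathcal C+f_3\,\kappa WR\big)\Big]+O(m^{-2}),\tag{5.1}$$

uniformly in $\mu$. Here $(f_1,f_2,f_3)=(1,\frac1{10},\frac16-\xi_s)$ for scalars and $(2,\frac35,0)$ for Dirac fields.

The same computation for $S$ reproduces the entropy divergences in Section 3 of [1]. The leading entropy density on $\Sigma$ is $f_1c_1/48\pi$. The leading term of (5.1) is this density multiplied by the Hawking temperature and by $W$. So the fiducial potential, which is invisible in the divergent entropy, determines the leading divergence of the angular momentum.

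### 5.2 The spin of a Kerr black hole

Consider the models of [8], with scalar and Dirac constituents of masses $m_i$. Put $\sigma_i=1-6\xi_s$ for a scalar with coupling $\xi_s$, and $\sigma_i=2$ for a Dirac field. The constraints that make the Newton constant finite, and its value, are

$$\sum_i\sigma_i=0,\qquad\sum_i\sigma_im_i^2=0,\qquad\frac1G=\frac1{12\pi}\sum_i\sigma_im_i^2\ln m_i^2 .\tag{5.2}$$

**Corollary.** *Take a non-extreme Kerr black hole with length parameters $M$ and $a$, and an axially symmetric mirror inside the null cylinder. Let all $m_i\ge m\ge m_0$, and let $J$ and $Q_J$ be summed over the constituents. Then*

$$\lim_{\mu\to\infty}(J-Q_J)=\frac{Ma}G+O(m^{-2}).\tag{5.3}$$

*Proof.* Use the theorem with $K=2$. The Gauss–Bonnet term gives zero, and so do the terms quadratic in the Ricci tensor. The Komar integral for Kerr is $\kappa\int_\Sigma W=8\pi Ma$. Hence

$$J-Q_J=\frac{Ma}{12\pi}\sum_i\sigma_ic_{1,i}+O(m^{-2}),$$

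and the remainder has a limit as $\mu\to\infty$.

For large $\mu$,

$$c_{1,i}=m_i^2\ln m_i^2+\alpha_1\mu^2-m_i^2(\ln\mu^2+\alpha_2)+o(1),$$

where $\alpha_1,\alpha_2$ depend only on $p$. The constraints (5.2) cancel the second and third terms, and the first gives $1/G$. ∎

Up to $O(m^{-2})$ only the scalars contribute to $Q_J$, so that

$$J^{BH}=J-\kappa\sum_s\xi_s\int_\Sigma W\,\mathcal G_s+O(m^{-2}).\tag{5.4}$$

Here $\mathcal G_s$ is the regularized mean square of the $s$-th scalar field. This is the partner of $S^{BH}=S-Q_S$. The entropy formula of [1] holds after a logarithmically divergent constant is discarded. No such constant appears in (5.4).

## 6 Concluding remarks

The statistical-mechanical origin of black hole entropy in induced gravity extends to the spin of the black hole. In every dimension, the mode sums for both quantities give the Noether charges of the same induced action, to all orders in the curvature. The differences are the explicit horizon terms (2.14). For spinors such a term is present in the angular momentum although it is absent from the entropy.

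The theorem concerns free, sufficiently heavy fields of spin $0$ and $\frac12$ at the Hawking temperature. It needs a non-degenerate horizon and, as in [1], a mirror inside the null cylinder. We have not computed the first possible term of the spinor charge $Q_J$, which would diverge logarithmically in six dimensions. Vector constituents and extreme horizons are not covered.

## Appendix. Estimates for the Dirac operator

**Basic inequality.** For a Riemannian metric and the condition $b\psi=\psi$, the Dirac operator is skew-adjoint [20]. This remains true, after closure, on a complete manifold with compact boundary. The Lichnerowicz formula expresses $\|\mathcal D\psi\|^2-\|\nabla\psi\|^2$ through integrals of $|\psi|^2$ weighted by the scalar curvature and by the mean curvature of the boundary. With the trace inequality, it gives for every $\delta>0$

$$\|\nabla\psi\|^2\le(1+\delta)\|\mathcal D\psi\|^2+C_\delta\|\psi\|^2 .\tag{A.1}$$

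By (b), the constant is uniform in $\epsilon$ on $X_\epsilon$, both for $h$ and for the optical metric $h/N^2$. We apply (A.1) in three ways.

*(i) Self-adjointness.* Multiplication by $N^{(D-1)/2}$ turns $N^{1/2}\mathcal D_hN^{1/2}$ into the optical Dirac operator. In the optical metric $|U|\le v$, so

$$\|\mathcal U\psi\|\le v\|\nabla\psi\|+C\|\psi\|.$$

The operator $i\,\mathcal U$ is symmetric because $U$ is tangent to the boundary. By the Kato–Rellich theorem $H_m$ is self-adjoint, and its graph norm controls the optical $H^1$ norm uniformly in $\epsilon$. Without the wall the optical metric is complete. Then $H_m$ is essentially self-adjoint on smooth spinors that vanish near $\Sigma$ and obey the mirror condition.

*(ii) Absence of zero modes.* If $H_{\pm m}\psi=0$, then $\psi_1=N^{1/2}\psi$ obeys

$$(\mathcal D_h\pm m)\psi_1=-i\gamma^0N^{-1/2}\,\mathcal U\,N^{-1/2}\psi_1.$$

In the metric $h$, the norm of the right side is at most $v\|\nabla\psi_1\|+C\|\psi_1\|$. The squared norm of the left side is $\|\mathcal D_h\psi_1\|^2+m^2\|\psi_1\|^2$. By (A.1), $\psi_1=0$ for $m\ge m_0$, with $m_0$ independent of $\epsilon$.

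*(iii) Complex $z$.* On $\mathcal M$, Eq. (2.6) gives $\mathcal D_z=\mathcal D_0-zN^{-1}\gamma^0\mathcal U$, and the perturbation has smooth coefficients. It satisfies $\|N^{-1}\mathcal U\psi\|\le v\|\nabla\psi\|+C\|\psi\|$. Since $r_0v<1$, Eq. (A.1) shows that it is a strict contraction relative to $\mathcal D_0\pm\sqrt\lambda$, for $|z|\le r_0$ and large $m_0$. The Neumann series gives a uniformly bounded inverse from $L^2$ to $H^1$. This estimate also implies that the boundary problem is elliptic, as needed in Lemma 2.

**Proof of Lemma 3 for spinors.** Let $\mathsf R_\epsilon=(H_{\pm\sqrt\lambda}+i\nu_n)^{-1}$, extended by zero to $L^2(X,\sqrt h)$. The signs may differ from factor to factor.

By (2.7), $(\mathcal D\pm\sqrt\lambda)^{-1}=\mathsf R_\epsilon\mathsf N$ and $\partial_\nu\mathcal D=i\mathsf N^{-1}$. By cyclicity, the $n$-th terms of $Z$ and $Z_\chi$ are fixed linear combinations of

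$$\operatorname{Tr}(\mathsf N\mathsf R_\epsilon)^{2p}\qquad\text{and}\qquad\operatorname{Tr}\big[w\,\mathsf R_\epsilon(\mathsf N\mathsf R_\epsilon)^{2p}\big],\qquad w=\nu_n\ \text{or}\ \hat J.\tag{A.2}$$

We need three facts.

1. *Uniform bounds.* We have $\|\mathsf R_\epsilon\|\le1/|\nu_n|\le2/\kappa$. By (i), $\mathsf R_\epsilon$ is bounded into the optical $H^1$, uniformly in $\epsilon$ and $n$. So $\mathsf N\hat J\mathsf R_\epsilon$ is uniformly bounded, since $N\zeta$ has bounded optical length.

2. *Singular values.* Divide the region $N>\delta$ into $O(\delta^{3-2D})$ cells of optical size $\delta$. The Poincaré inequality on the cells approximates $\mathsf N\mathsf R_\epsilon$, with error $O(\delta)$, by an operator of rank $O(\delta^{3-2D})$. Its $j$-th singular value is therefore $O(j^{-1/(2D-3)})$, uniformly in $\epsilon$ and $n$.

3. *Convergence.* Each element of the core in (i) lies in the domain with the wall once $\epsilon$ is small. So $\mathsf R_\epsilon$ and its adjoint converge strongly to the resolvent $\mathsf R$ without the wall and its adjoint. If $f_\epsilon$ is bounded and $\epsilon\to0$, then $\mathsf N\mathsf R_\epsilon f_\epsilon$ is precompact, by Rellich's theorem on $\rho>\delta$ and the smallness of $N$ elsewhere. Hence $\mathsf N\mathsf R_\epsilon\to\mathsf N\mathsf R$ in norm. By fact 2 the convergence holds in $\mathfrak S_{2D}$.

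For $w=\hat J$, move $\hat J$ into the last factor of (A.2). This factor is bounded and converges weakly, while the product of the others converges in trace norm. Each trace in (A.2) therefore converges. It is also $O(\nu_n^{-2})$ uniformly in $\epsilon$, since $2p-3\ge2D$ leaves enough factors to be estimated in operator norm. So the sums over $n$ converge.

It remains to identify the limit. Let $\psi=(\mathcal D\pm\sqrt\lambda)^{-1}f$ on $\mathcal M$, with $f$ smooth. In the polar frame $\psi$ is antiperiodic, and its Fourier components are bounded. They solve $(H_{\pm\sqrt\lambda}+i\nu_n)\psi_n=\mathsf Nf_n$ with the mirror condition. Essential self-adjointness gives $\psi_n=\mathsf R\mathsf Nf_n$, so the limiting resolvents are those of $\mathcal M$.

Insert the characteristic function of $\rho>r$ in the traces and write them as integrals of continuous kernels. Since $\gamma(d\tau)=\mathsf N^{-1}$ is integrable on $\mathcal M$, the limit $r\to0$ gives (3.7). ∎

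## References

[1] V. P. Frolov and D. V. Fursaev, *Statistical mechanics on axially-symmetric space-times with the Killing horizon and entropy of rotating black holes in induced gravity*, gr-qc/9907046.

[2] W. H. Zurek and K. S. Thorne, Phys. Rev. Lett. 54 (1985) 2171.

[3] G. 't Hooft, Nucl. Phys. B256 (1985) 727.

[4] L. Susskind and J. Uglum, Phys. Rev. D50 (1994) 2700.

[5] D. V. Fursaev and S. N. Solodukhin, hep-th/9412020.

[6] J.-G. Demers, R. Lafrance and R. C. Myers, Phys. Rev. D52 (1995) 2245.

[7] T. Jacobson, gr-qc/9404039.

[8] V. P. Frolov, D. V. Fursaev and A. I. Zelnikov, hep-th/9607104.

[9] V. P. Frolov and D. V. Fursaev, hep-th/9703178.

[10] R. B. Mann and S. N. Solodukhin, hep-th/9604118.

[11] J. H. Cooperman and M. A. Luty, arXiv:1302.1878.

[12] D. V. Fursaev, hep-th/9709213.

[13] D. V. Fursaev and A. I. Zelnikov, hep-th/0104027; D. V. Fursaev, hep-th/0107089.

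[14] D. V. Fursaev, hep-th/9809049.

[15] V. Iyer and R. M. Wald, Phys. Rev. D50 (1994) 846; Phys. Rev. D52 (1995) 4430.

[16] C. Gérard, *The Hartle–Hawking–Israel state on spacetimes with stationary bifurcate Killing horizons*, arXiv:1806.07645.

[17] F. Becattini and L. Tinti, arXiv:1101.5251.

[18] P. B. Gilkey, *Asymptotic Formulae in Spectral Geometry*, Chapman & Hall/CRC, 2004; D. V. Vassilevich, hep-th/0306138.

[19] J.-P. Bourguignon and P. Gauduchon, Commun. Math. Phys. 144 (1992) 581.

[20] O. Hijazi, S. Montiel and A. Roldán, Commun. Math. Phys. 231 (2002) 375; C. Bär and W. Ballmann, arXiv:1101.1196.

[21] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
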